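\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tp}{{\rm T}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Kahan discretizations in higher dimensions]
{Geometry of the Kahan discretizations of quadratic Hamiltonian systems
in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kahan discretization of a quadratic Hamiltonian vector field in dimension
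$n$ preserves a pencil of hypersurfaces of degree $n+1$. For $n=2$, Petrera,
Smirin and Suris characterized these pencils by a hexagon condition on the base
points. We obtain a characterization for all $n\ge4$, under a non-degeneracy
assumption which holds for generic Hamiltonians. The finite base locus consists
of two determinantal varieties. Each of them defines a projection which maps the
other one onto the base locus at infinity, and the two projections induce the
same involution at infinity. Together with a general position requirement, these
properties are also sufficient, and the pencil determines the map up to
inversion. For a generic Hamiltonian we find the degrees of all iterates. The
algebraic entropy equals $\log\frac12(n+\sqrt{n^2-4})$, and, in contrast to the
planar case, the map is not a composition of two involutions preserving the
members of the pencil.
\end{abstract}
\maketitle

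\section{Introduction}

Let $f$ be a quadratic vector field on $\bbC^n$. Its polarization $f(x,y)$ is the
symmetric function, affine in each argument, with $f(x,x)=f(x)$. Kahan's method
\cite{K} replaces the equation $\dot x=f(x)$ by
\begin{equation}\label{kahan}
\frac{\wt x-x}{\ep}=f(x,\wt x),\qquad \ep\ne0 .
\end{equation}
These equations can be solved linearly for either $x$ or $\wt x$, so they define
a birational map $\wt x=\Phi(x)$. Changing the sign of $\ep$ gives $\Phi^{-1}$.
Hirota and Kimura \cite{HK} used this scheme to obtain an integrable
discretization of the Euler top, and many other integrable examples are collected
in \cite{PPS}. For Hamiltonian vector fields, the basic result is due to
Celledoni, McLachlan, Owren and Quispel.

\begin{theorem}[\cite{CMOQ}]
Let $f=J\nabla H$, where $J$ is a constant invertible skew-symmetric matrix and
$H$ is a cubic polynomial. Then $\Phi$ preserves the function
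\begin{equation}\label{Ht}
\wt H=H+\frac{\ep}{3}(\nabla H)^\tp\Big(I-\frac{\ep}{2}f'\Big)^{-1}f ,
\end{equation}
which is a polynomial of degree at most $n+1$ divided by
$\det(I-\frac\ep2f')$.
\end{theorem}

The level sets of $\wt H$ thus form a pencil of hypersurfaces, which we call a
\emph{Kahan pencil}. For $n=2$, Petrera, Smirin and Suris \cite{PSS} proved with
the help of computer algebra that $\Phi$ is generically a composition of two
Manin involutions. They also proved that a pencil of cubics is a Kahan pencil
exactly when its six finite base points form a hexagon whose opposite sides meet
in the three base points at infinity. They asked for similar characterizations in
dimensions $n>2$.

The planar theory has since been extended to linear Poisson tensors \cite{PS} and
to curves of higher degree \cite{PSWZ,Z}. Gubbiotti, McLaren and Quispel
\cite{GMQ} expressed the integral through the sides of the hexagon. In dimension
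three, Alonso, Suris and Wei \cite{ASW} constructed integrable maps, including
some Kahan maps, from pencils of quadrics. To our knowledge, neither the Kahan
pencils nor the degree growth of the generic Hamiltonian Kahan map have been
described for any $n>2$.

In this paper we do both for every $n\ge4$. One member of a Kahan pencil consists
of the hyperplane at infinity $\Pi$ and a hypersurface $\cD$ of degree $n$. Our
main result (Theorems \ref{th direct} and \ref{th inverse}) is the following.
\begin{itemize}
\item[]{\em A non-degenerate pencil with such a member is a Kahan pencil if and
only if its finite base locus splits into two determinantal varieties, and there
are projections $\cD\dashrightarrow\Pi$ from these varieties, in general
position, which map the opposite variety onto the base locus at infinity and
induce the same involution on $\cD\cap\Pi$.}
\end{itemize}
For $n=2$, the two varieties are the two triples of alternate vertices of the
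hexagon. The dynamics, however, is different for $n\ge4$. It was conjectured in
\cite{CMOQ} to be related to the group law on abelian varieties. We show that,
for generic $H$, the general level set is birational to a Calabi--Yau manifold
and the degrees of the iterates grow exponentially.

The proofs are based on a single cyclically invariant trilinear form and use no
computer algebra. Its symmetric part is the polarized Hamiltonian, which is used
to derive integrals in \cite{CMOQ,S}. The maps between the three determinantal
hypersurfaces of a trilinear form go back to Cayley \cite{Cay}, see also
\cite{FGGL}. For plane cubics, cyclically invariant forms occur in \cite{ATV}.

Section \ref{sec pencils} contains the definitions and three lemmas on
determinants. Section \ref{sec det} puts $\Phi$ and $\wt H$ into determinantal
form. The characterization is proved in Section \ref{sec geometry}, and the
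results on dynamics in Section \ref{sec dynamics}. The statements about generic
Hamiltonians are verified in the Appendix.

\section{Pencils of hypersurfaces and determinantal varieties}\label{sec pencils}

Unless stated otherwise, $n\ge4$. Let $V=\bbC^{n+1}$, with vectors $X=(x,z)$. Put
$W=\{z=0\}$, $e=(0,1)$ and $\Pi=\bbP(W)\subset\bbP(V)$. The letters $a,b,c$
denote vectors of $W$. We use the same symbol for a non-zero vector and for its
projective class. The image of a variety under a rational map means the closure
of the image of the set where the map is defined.

Given forms $C$ and $D$ of degrees $n+1$ and $n$, consider the pencil
\[
\cE_\lambda=\{C-\lambda zD=0\},\qquad
\cE_\infty=\Pi\cup\cD,\qquad \cD=\{D=0\}.
\]
Its base locus is the union of the \emph{base locus at infinity} $Z^0$ and the
\emph{finite base locus} $B$, where
\[
Z^0=\{z=C=0\},\qquad B=\{C=D=0\}.
\]
We also set $\delta=D|_W$, $\Sigma=\cD\cap\Pi$ and $\Delta=B\cap\Pi$. All these
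intersections are taken as schemes.

\begin{definition}
The pencil is \emph{non-degenerate} if
\begin{itemize}
\item[(N1)] $\Delta$ is reduced, has dimension $n-3$, and has exactly two
irreducible components;
\item[(N2)] $\Sigma$ is irreducible, and neither $\Sigma$ nor any component of
$B$ is covered by lines.
\end{itemize}
\end{definition}

For such a pencil, $\Sigma$ and $Z^0$ are reduced because $\Delta$ is. Hence
$\delta$ and $D$ are irreducible. Each component of the complete intersection $B$
contains a component of $\Delta$, and $B$ is smooth at the generic point of the
latter. Therefore $B$ is reduced and has at most two components, none of which
lies in $\Pi$.

The maximal minors of an $(n+1)\times n$ matrix of linear forms define a
non-empty subscheme of $\bbP(V)$, or of $\Pi$, whose components have codimension
at most two. If the codimension is exactly two, we call this scheme
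\emph{determinantal}. By the Hilbert--Burch theorem \cite[Theorem 20.15]{E}, a
determinantal scheme is Cohen--Macaulay of degree
\[
N=n(n+1)/2,
\]
and the $n+1$ minors are linearly independent and generate its homogeneous ideal.
In particular, it lies on no hypersurface of degree less than $n$.

\begin{definition}
Let $Z\subset\cD$ be a determinantal subvariety of $\bbP(V)$. The forms of degree
$n$ vanishing on $Z$, taken modulo $D$, make up a space of dimension $n$. A
\emph{projection from $Z$} is a rational map $\cD\dashrightarrow\Pi$ whose
components are a basis of this space.
\end{definition}

A projection is thus determined by $Z$ up to a projective transformation of
$\Pi$. We shall often use the following remark.
\begin{itemize}
\item[(E)] If the generic point of an irreducible hypersurface of degree greater
than one is an eigenvector of a linear operator, then the operator is scalar.
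\end{itemize}
Indeed, the hypersurface lies in one eigenspace and spans the whole space.

\begin{lemma}\label{lem kernel}
Let $A(X)$ be a square matrix of linear forms with irreducible determinant. At a
generic point of the hypersurface $\det A=0$, its kernel is spanned by one vector
$k(X)$. A bilinear form $\beta$ vanishes on the graph of $k$ if and only if
$\beta(X,Y)=u^\tp A(X)Y$ for a constant vector $u$, which is then unique.
\end{lemma}
\begin{proof}
Points of corank at least two are singular points of the hypersurface. This gives
the first claim. On the hypersurface, the columns of $\adj A(X)$ are multiples of
$k(X)$. So if $\beta$ vanishes on the graph, the entries of the row
$\beta(X,\cdot)\adj A(X)$ are divisible by $\det A$. They have the same degree as
$\det A$, so the row equals $(\det A)u^\tp$ with a constant $u$. Now multiply by
$A$. The converse and the uniqueness are clear.
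\end{proof}

\begin{lemma}\label{lem border}
Let $M=\left(\begin{smallmatrix}A&u\\ v^\tp&\ell\end{smallmatrix}\right)$ be a
matrix of linear forms on $V$ or on $W$, with $A$ of size $n\times n$. Let $Z'$
and $Z''$ be defined by the maximal minors of $(A\ u)$ and of
$\left(\begin{smallmatrix}A\\ v^\tp\end{smallmatrix}\right)$, respectively. Then
the scheme $\{\det M=\det A=0\}$ is supported on $Z'\cup Z''$. If this scheme is
reduced, of codimension two, and has at most two components, then it has exactly
two. They are $Z'$ and $Z''$, and both are determinantal.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{border}
\det M=\ell\det A-v^\tp(\adj A)u .
\end{equation}
Up to sign, the minors in question are $\det A$ and the entries of $(\adj A)u$,
respectively of $v^\tp\adj A$. Where $\det A=0$, the matrix $\adj A$ has rank at
most one. There $\det M$ vanishes exactly when $(\adj A)u=0$ or $v^\tp\adj A=0$.
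This proves the first claim.

Both determinants lie in the ideals of $Z'$ and $Z''$. Under the additional
assumptions, $Z'$ and $Z''$ are therefore determinantal. They have pure dimension
and degree $N$, and they cover a reduced scheme of degree $2N$. Hence they are
its two components.
\end{proof}

\begin{lemma}\label{lem classes}
Let $t$ be a symmetric trilinear form on $W$, and let $S(a)$ be the matrix of
$t(a,\cdot,\cdot)$. Suppose that $\delta=\det S$ is irreducible and that the map
$\iota(a)=\ker S(a)$ of $\Sigma=\{\delta=0\}$ to itself is dominant. Put
$\cL=\{t(\cdot,\cdot,c):c\in W\}$. For a bilinear form $\beta\notin\cL$ on $W$,
let $\Delta(\beta)\subset\Pi$ be defined by the maximal minors of
$\big(S(a)\ \ \beta(a,\cdot)\big)$. Then $\Delta(\beta)$ is determinantal, and
\[
\Delta(\beta')=\Delta(\beta)\quad\Longleftrightarrow\quad
\beta'\in\bbC^*\beta+\cL .
\]
\end{lemma}
\begin{proof}
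The minors are $\delta(a)$ and the entries of $\adj S(a)\,\beta(a,\cdot)$. At a
generic point of $\Sigma$,
\begin{equation}\label{adjS}
\adj S(a)=\mu(a)\,\iota(a)\iota(a)^\tp,\qquad \mu(a)\ne0,
\end{equation}
and $\beta(a,\iota(a))\neq0$ by Lemma \ref{lem kernel}. So $\Delta(\beta)$ has
codimension two.

The implication from right to left follows by column operations. If
$\Delta(\beta')=\Delta(\beta)$, the two sets of minors span the same space.
Hence
\[
\adj S(a)\,\beta'(a,\cdot)=L\adj S(a)\,\beta(a,\cdot)+\delta(a)w
\]
with a constant matrix $L$ and a constant vector $w$. On $\Sigma$ this gives
$\beta'(a,\iota(a))\,\iota(a)=\beta(a,\iota(a))\,L\iota(a)$. By (E), $L$ is a
scalar $m$. Then $\beta'-m\beta\in\cL$ by Lemma \ref{lem kernel}, and $m\ne0$
because $\beta'\notin\cL$.
\end{proof}

\section{Kahan discretization as a determinantal transformation}\label{sec det}

Let $f=J\nabla H$ with $J$ invertible, so that $n$ is even. Let $h$ be the
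symmetric trilinear form on $V$ with $h(X,X,X)=z^3H(x/z)$. Let
$\omega(a,b)=a^\tp J^{-1}b$, extended to $V$ by $\omega(e,\cdot)=0$. Define
\begin{equation}\label{T}
\begin{gathered}
T=3\ep h+\Omega,\\
\Omega(X,Y,Z)=z(X)\omega(Y,Z)+z(Y)\omega(Z,X)+z(Z)\omega(X,Y),
\end{gathered}
\end{equation}
and put $T_\lambda=T-\lambda\,z\otimes z\otimes z$. Thus $T_\lambda$ corresponds
to the Hamiltonian $H-\lambda/(3\ep)$. The form $\Omega$ is alternating, so $T$
and $T_\lambda$ are \emph{cyclic}:
\begin{equation}\label{cyclic}
T(X,Y,Z)=T(Y,Z,X).
\end{equation}
Denote by $M_\lambda(X)$ the matrix of $T_\lambda(X,\cdot,\cdot)$, and by $A(X)$
its block corresponding to $W\times W$, which does not depend on $\lambda$. An
equation such as $T(X,Y,W)=0$ means that $T(X,Y,c)=0$ for all $c\in W$.

\begin{theorem}\label{th det}
Put $C=\det M_0$ and $D=\det A$. The Kahan map is given by the equations
$T(X,\wt X,W)=0$, and
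\[
3\ep\wt H=\frac{C}{zD},\qquad \det M_\lambda=C-\lambda zD .
\]
If $X\in\cE_\lambda$ and $zD\ne0$ at $X$, then
\begin{equation}\label{kernels}
T_\lambda(X,\Phi(X),V)=0,\qquad T_\lambda(X,V,\Phi^{-1}(X))=0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $X=(x,1)$ and $\wt X=(\wt x,1)$. Equation \eqref{kahan} says that
$\omega(a,\wt x-x)=3\ep h(X,\wt X,a)$ for all $a$. This is $T(X,\wt X,W)=0$.

Replacing the basis vector $e$ by $X$ does not change determinants. In the new
basis, $T(X,\cdot,\cdot)$ has the matrix
\[
\begin{pmatrix}J^{-1}+\frac\ep2H''&\ep\nabla H\\
\ep(\nabla H)^\tp&3\ep H\end{pmatrix}.
\]
The transpose of its upper left block $A$ is $-J^{-1}(I-\frac\ep2f')$. Therefore
$D=\det J^{-1}\det(I-\frac\ep2f')$ and
\[
\frac CD=3\ep H-\ep^2(\nabla H)^\tp(A^\tp)^{-1}\nabla H=3\ep\wt H .
\]
The matrices $M_\lambda$ and $M_0$ differ by $-\lambda z$ in one entry, whose
cofactor is $D$. This gives the formula for $\det M_\lambda$.

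If $X\in\cE_\lambda$, then $T_\lambda(X,Y,V)=0$ for some $Y\ne0$. In particular
$T(X,Y,W)=0$. For $D(X)\neq0$ these equations determine $Y$, so $Y=\Phi(X)$. By
\eqref{cyclic}, the inverse map is given by $T(X,W,Y)=0$, and the second relation
follows in the same way.
\end{proof}

The invariance of $\wt H$ is now visible: the first relation in \eqref{kernels}
can be read as $T_\lambda(\Phi(X),V,X)=0$, so $\det M_\lambda(\Phi(X))=0$.

\begin{proposition}\label{prop generic}
Fix $J$ and $\ep$. For all $H$ in a non-empty Zariski open set of cubic
polynomials, the Kahan pencil is non-degenerate.
\end{proposition}

The proof is given in the Appendix.

\section{Geometry of the base locus of a Kahan pencil}\label{sec geometry}

\begin{theorem}\label{th direct}
Suppose that the pencil of a Hamiltonian Kahan map $\Phi$ is non-degenerate. Then
$B$ has two components, the indeterminacy loci $Z^\pm$ of $\Phi^{\pm1}$, and both
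are determinantal. The maps $\kappa^\pm=\Phi^{\pm1}|_\cD$ are projections from
$Z^\pm$ with the following properties.
\begin{itemize}
\item[(i)] $\kappa^+(Z^-)=\kappa^-(Z^+)=Z^0$.
\item[(ii)] The restrictions of $\kappa^+$ and $\kappa^-$ to $\Sigma$ coincide,
and they define a birational involution $\iota$ of $\Sigma$.
\item[(iii)] {\em(General position.)} No non-zero skew-symmetric bilinear form on
$W$ vanishes on the graph of $\iota$. No non-zero bilinear form on $V\times W$
vanishes on the graphs of both $\kappa^+$ and $\kappa^-$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem border}, the components of $B$ are the determinantal varieties
\begin{equation}\label{Zpm}
\begin{aligned}
Z^+&=\{X:\ T(X,V,c)=0\ \text{for some } c\ne0\},\\
Z^-&=\{X:\ T(X,b,V)=0\ \text{for some } b\ne0\}.
\end{aligned}
\end{equation}
By Cramer's rule, the components of $\Phi^{\pm1}$ are the minors which define
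$Z^\pm$, and the $z$-component is $D$. So $\kappa^\pm$ are projections from
$Z^\pm$. They are given by the left and right kernels of $A(X)$:
\begin{equation}\label{kappa}
T(X,\kappa^+(X),W)=0,\qquad T(X,W,\kappa^-(X))=0 .
\end{equation}

(i) First, $Z^0$ is irreducible. Otherwise it would have a component of degree at
most $(n+1)/2<n$, and this component would contain a component of
$\Delta=Z^0\cap\Sigma$. But the components of $\Delta$ are determinantal, by
Lemma \ref{lem border} applied on $W$.

Let $X$ be a generic point of $Z^-$ and $b=\kappa^+(X)$. Then $T(X,b,V)=0$. By
\eqref{cyclic}, $T(b,V,X)=0$, so $b\in Z^0$. The solutions $Y$ of $T(Y,b,V)=0$
form a linear subspace of $Z^-$ through $X$. By (N2) it is a single point. Hence
$\kappa^+$ is generically injective on $Z^-$, and its image is all of $Z^0$. The
argument for $\kappa^-$ is the same.

(ii) The restriction $t$ of $T$ to $W\times W\times W$ is symmetric. Hence for
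$a\in W$ the matrix $A(a)=S(a)$ is symmetric, and both $\kappa^\pm$ restrict to
$\iota(a)=\ker S(a)$. The symmetry of $t$ also shows that $\bbP(\ker S(\iota(a)))$
contains $a$ and lies in $\Sigma$. By (N2), for generic $a$ it is a single point.
Thus $\iota(\iota(a))=a$.

(iii) By Lemma \ref{lem kernel}, the forms vanishing on the graph of $\iota$ are
the $t(\cdot,\cdot,c)$, and these are symmetric. By the same lemma, a form
vanishing on the graphs of both $\kappa^\pm$ can be written as
$T(X,b,u)=T(X,u',b)$ with $u,u'\in W$. Taking $X\in W$ gives $u=u'$, since
$\det S\not\equiv0$. Taking $X=e$ then gives $\omega(\cdot,u)=0$, so $u=0$.
\end{proof}

In particular, $\Sigma$ is the Hessian of the cubic part of $H$. For $n=4$, the
base surface of the pencil of quintic threefolds has degree $25=10+5+10$, and
$\iota$ is the classical involution of a Hessian quartic surface.

\begin{corollary}\label{cor orbit}
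Under the assumptions of Theorem \ref{th direct}, the map $\Phi$ interchanges
$\Pi$ and $\cD$ birationally. It induces birational maps
$Z^-\dashrightarrow Z^0\dashrightarrow Z^+$. Every $\cE_\lambda$ with
$\lambda\in\bbC$ is reduced and irreducible, and is mapped birationally onto
itself.
\end{corollary}
\begin{proof}
If $X\notin Z^+$ and $\Phi(X)\notin Z^-$, then $\Phi^{-1}(\Phi(X))=X$. So $\Phi$
is generically injective on any irreducible variety which is not contained in
$Z^+$ and whose image is not contained in $Z^-$. The same holds for $\Phi^{-1}$
with the signs reversed. By (i), this applies to $\Phi^{\pm1}$ on $\cD$ and on
$Z^\mp$, which gives the first two claims. Finally, $\cE_\lambda\cap\Pi=Z^0$ is
reduced and irreducible, hence so is $\cE_\lambda$. The image of $\cE_\lambda$
contains $\Phi(Z^0)=Z^+$, so the same argument applies to it.
\end{proof}

We turn to the converse. It starts from a pencil alone: no invariant map is
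given, and $n$ is not assumed to be even.

\begin{theorem}\label{th inverse}
Consider a non-degenerate pencil in $\bbP^n$, $n\geq4$, whose finite base locus
consists of two determinantal varieties $Z^\pm$. Suppose that there are
projections $\kappa^\pm$ from $Z^\pm$ with properties {\rm(i)--(iii)}. Then $n$
is even, and the pencil is the Kahan pencil of a vector field $J\nabla H$ with
$J$ invertible and $H$ cubic. The Hamiltonian Kahan map with this pencil is
unique up to inversion.
\end{theorem}
\begin{proof}
We construct a trilinear form from the pencil and show that it can be brought to
the form \eqref{T}.
\smallskip

1) \emph{The trilinear form.} Regard the matrix defining $Z^+$ as a trilinear
form on $V\times V_2\times W_3$, where $\dim V_2=n+1$ and $\dim W_3=n$. The form
$D$ is a constant linear combination of the maximal minors. So, after a change of
basis, it is the minor corresponding to a hyperplane $W_2\subset V_2$. The form
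$C$ is a combination of the minors with linear coefficients, so it is the
determinant of the matrix with one more column. We obtain a trilinear form $T$ on
$V\times V_2\times V_3$, where $V_i=W_i\oplus\bbC e_i$, such that
\[
C(X)=\det T(X,\cdot,\cdot),\qquad D(X)=\det A(X),\qquad
A(X)=T(X,\cdot,\cdot)|_{W_2\times W_3}.
\]
By Lemma \ref{lem border}, $Z^-$ is defined by the minors of
$T(X,\cdot,\cdot)|_{W_2\times V_3}$.

By Cramer's rule, $\kappa^+$ is the left kernel of $A(X)$ followed by a linear
isomorphism $W_2\to W$. Likewise, $\kappa^-$ is the right kernel followed by an
isomorphism $W_3\to W$. We use these isomorphisms to identify $W_2$ and $W_3$
with $W$. Then \eqref{kappa} holds. The determinants change only by non-zero
constant factors, which we disregard.
\smallskip

2) \emph{Symmetry at infinity.} Let $t$ be the restriction of $T$ to
$W\times W\times W$, and let $\cL$ be the space of bilinear forms vanishing on
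the graph of $\iota$. Since $\iota$ is an involution, $\cL$ is closed under
transposition. By (iii) it contains no non-zero skew-symmetric form, so all its
elements are symmetric.

By (ii), $\iota(a)$ is both the left and the right kernel of $t(a,\cdot,\cdot)$.
So $\cL$ contains all the forms $t(\cdot,\cdot,c)$ and $t(\cdot,c,\cdot)$. Thus
$t$ is symmetric in its first and second arguments, and in its first and third
arguments. Hence it is totally symmetric. By Lemma \ref{lem kernel},
$\cL=\{t(\cdot,\cdot,c)\}$, and we are in the setting of Lemma \ref{lem classes}.
\smallskip

3) \emph{Three determinants.} Apart from $t$ and the number $T(e,e_2,e_3)$, the
form $T$ consists of the components
\begin{alignat*}{3}
\beta_1(b,c)&=T(e,b,c),&\quad \beta_2(c,a)&=T(a,e_2,c),&\quad
\beta_3(a,b)&=T(a,b,e_3),\\
\ell_1(a)&=T(a,e_2,e_3),& \ell_2(b)&=T(e,b,e_3),& \ell_3(c)&=T(e,e_2,c).
\end{alignat*}
Let $C_1(a)$, $C_2(a)$, $C_3(a)$ be the determinants of $T(a,\cdot,\cdot)$,
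$T(\cdot,a,\cdot)$, $T(\cdot,\cdot,a)$. By \eqref{border}, with indices taken
modulo 3,
\begin{equation}\label{Ci}
C_i(a)=\ell_i(a)\delta(a)-\beta_{i-1}(a,\cdot)\,\adj S(a)\,\beta_{i+1}(\cdot,a).
\end{equation}

None of the $\beta_i$ lies in $\cL$. If $\beta_2$ or $\beta_3$ did, then $\delta$
would divide $C_1=C|_W$, contrary to (N1). If $\beta_1=t(w,\cdot,\cdot)$, then
$A(X)=S(x+zw)$ and $\kappa^+$ would take values in $\Sigma$, contrary to (i). The
transposed forms $\beta_i^\tp$ do not lie in $\cL$ either. By \eqref{adjS} and
\eqref{Ci}, no $C_i$ vanishes identically on $\Sigma$.

For $X\in Z^-\setminus Z^+$, the vector $b=\kappa^+(X)$ satisfies
$T(X,b,V_3)=0$, so $C_2(b)=0$. By (i), $C_2$ vanishes on $Z^0$. In the same way,
$\kappa^-(Z^+)=Z^0$ shows that $C_3$ vanishes on $Z^0$. Since $Z^0=\{C_1=0\}$ is
reduced, the forms $C_2$ and $C_3$ are non-zero constant multiples of $C_1$.
\smallskip

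4) \emph{The bilinear components agree.} We now have $\{C_i=\delta=0\}=\Delta$
for each $i$. By Lemma \ref{lem border}, the two components of $\Delta$ are
$\Delta(\beta_{i-1})$ and $\Delta(\beta_{i+1}^\tp)$. Write $\beta\sim\beta'$ if
$\beta'\in\bbC^*\beta+\cL$. By Lemma \ref{lem classes}, the six forms
$\beta_i,\beta_i^\tp$ fall into exactly two equivalence classes, and
\begin{equation}\label{notsim}
\beta_3\not\sim\beta_2^\tp,\qquad \beta_1\not\sim\beta_3^\tp,\qquad
\beta_2\not\sim\beta_1^\tp .
\end{equation}
Transposition permutes the two classes. If it fixed them, \eqref{notsim} would
make $\beta_1,\beta_2,\beta_3$ pairwise inequivalent, which is impossible. So it
interchanges them, and \eqref{notsim} gives $\beta_1\sim\beta_2\sim\beta_3$.

Replacing $e_3$ by $se_3+w$, with $s\ne0$ and $w\in W$, replaces $\beta_3$ by
$s\beta_3+t(\cdot,\cdot,w)$. The same holds for $e_2$ and $\beta_2$. These
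changes multiply each $C_i$ by a non-zero constant and do not affect the pencil.
We may therefore assume that $\beta_1=\beta_2=\beta_3$.
\smallskip

5) \emph{The Hamiltonian.} By \eqref{Ci}, the proportional forms $C_i$ now have
the same non-zero restriction to the cone over $\Sigma$. Hence they are equal,
and $\ell_1=\ell_2=\ell_3$. Identify $V_2$ and $V_3$ with $V$ by sending $e_2$
and $e_3$ to $e$. Then $T$ is cyclic.

A cyclic trilinear form is the sum of a symmetric form and an alternating form
$\Omega$. By step 2, $\Omega$ vanishes on $W\times W\times W$. So it is given by
\eqref{T}, with $\omega(a,b)=\Omega(e,a,b)$. Suppose that $\omega(\cdot,u)=0$ for
some $u\in W$, $u\neq0$. Then $T(X,b,u)=T(X,u,b)$ for all $X$ and $b$. This
bilinear form is non-zero because $\det S\not\equiv0$. By \eqref{kappa} it
vanishes on the graphs of both $\kappa^\pm$, contrary to (iii).

Thus $\omega$ is non-degenerate and $n$ is even. Let $J^{-1}$ be the matrix of
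$\omega$, and put $3\ep H(x)=T(X,X,X)$ for $X=(x,1)$. By Theorem \ref{th det},
the given pencil is the Kahan pencil of $J\nabla H$.
\smallskip

6) \emph{Uniqueness.} Let $\Phi$ and $\Phi'$ be two Hamiltonian Kahan maps with
this pencil. Inverting $\Phi'$ if necessary, we may assume that both have the
indeterminacy locus $Z^+$. Then $\Phi'=L\Phi$, where $L$ is linear and $LW=W$.
On $\Sigma$ we have $\iota'=L\iota$.

For each $c$, the form $t'(a,Lb,c)$ therefore vanishes on the graph of $\iota$,
so it is symmetric in $a,b$. This means that $t'(a,Lb,c)=t'(La,b,c)$. Take a
generic $c\in\Sigma$ and $b=\iota'(c)$. The right-hand side vanishes for all $a$,
so $Lb$ is proportional to $b$. By (E), $L$ is scalar on $W$, and hence
$\Phi'=\Phi$ on $\cD$.

The same argument shows that the inverse maps agree on $\cD$. By Corollary
\ref{cor orbit}, this means that $\Phi'=\Phi$ on $\Pi$, and $\Phi(\Pi)=\cD$. So
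$L$ fixes $\cD$ pointwise, and $\Phi'=\Phi$ by (E).
\end{proof}

Let us compare conditions (i)--(iii) with the hexagon condition for $n=2$. Take
for $\cD$ the conic $xy=1$, with points $(s,1/s)$, and let $m$ stand for the
point $[m:-1:0]$ of $\Pi$. The chord through $s$ and $s'$ meets $\Pi$ at $m=ss'$.
Split the six finite base points into triples $Z^+=\{p_i\}$ and $Z^-=\{q_i\}$. A
conic through such a triple meets $\cD$ in one further point, so the projections
are arbitrary isomorphisms $\cD\to\Pi$.

Conditions (ii) and (iii) say that $\kappa^\pm$ interchange the two points of
$\Sigma$, that is, $\kappa^\pm(s)=c^\pm/s$. Condition (i) says that, after
renumbering, $p_i=\rho q_i$ with $\rho=c^-/c^+$, and that the base points at
infinity are $m_i=c^+/q_i$. So $p_iq_j=p_jq_i$, and the opposite sides of the
hexagon with vertices $p_1,q_2,p_3,q_1,p_2,q_3$ are parallel. They meet $\Pi$ at
the points $\zeta m_k$, where $\zeta=\rho q_1q_2q_3/c^+$.

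Restricting $C$ to $\cD$ and to $\Pi$, we find $m_1m_2m_3=\prod_ip_iq_i$, which
means that $\zeta^3=1$. The condition of \cite{PSS} is the case $\zeta=1$. Thus
in the plane our conditions give the hexagon condition up to a cube root of
unity. Theorem \ref{th inverse} shows that no such ambiguity remains for $n\ge4$.

\section{Degree growth and the absence of Manin involutions}\label{sec dynamics}

In this section $n\ge4$ is even, and ``generic'' means that $H$ belongs to a
non-empty Zariski open set. By \eqref{kernels}, the graph of $\Phi$ over
$\cE_\lambda$ lies in
\[
\Gamma_\lambda=\{(X,Y)\in\bbP(V)\times\bbP(V):\ T_\lambda(X,Y,V)=0\}.
\]

\begin{proposition}\label{prop CY}
For generic $H$ and all but finitely many $\lambda$, the variety $\Gamma_\lambda$
is smooth and irreducible of dimension $n-1$, with trivial canonical bundle. The
points $(X,Y)$ at which $M_\lambda(X)$ has corank at least two form a subset of
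codimension at least two in $\Gamma_\lambda$.
\end{proposition}

The proof is again given in the Appendix. Outside this subset, the first
projection $\Gamma_\lambda\to\cE_\lambda$ is an isomorphism onto its image. The
Kahan map lifts to the birational map $g:(X,Y)\mapsto(Y,\Phi(Y))$ of
$\Gamma_\lambda$. We shall use the fact that a birational self-map of a smooth
projective variety with trivial canonical bundle is an isomorphism in codimension
one \cite[Theorem 3.52]{KM}.

\begin{theorem}\label{th degrees}
For generic $H$, the degrees $d_k=\deg\Phi^k$ satisfy $d_0=1$, $d_1=n$ and
\begin{equation}\label{rec}
d_{k+1}-nd_k+d_{k-1}=\begin{cases}1,&k\text{ odd},\\ n,&k\text{ even}.\end{cases}
\end{equation}
Explicitly, with $\theta=\frac12(n+\sqrt{n^2-4})$,
\[
(n^2-4)\,d_k=(n^2-1)(\theta^k+\theta^{-k})-
\begin{cases}3n,&k\text{ odd},\\ n^2+2,&k\text{ even}.\end{cases}
\]
In particular, the algebraic entropy $\lim k^{-1}\log d_k$ of {\rm\cite{BV}}
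equals $\log\theta>0$.
\end{theorem}
\begin{proof}
We have $d_1=n$ because $Z^+$ has codimension two. Represent $\Phi^k$ by a vector
$X_k$ of coprime forms of degree $d_k$ in $X$, and let $\lambda=C/(zD)$,
evaluated at $X$. By \eqref{kernels}, $X_{k+1}$ and $X_{k-1}$ span the left and
right kernels of $M_\lambda(X_k)$. Therefore
\begin{equation}\label{mu}
\adj M_\lambda(X_k)=\mu_k\,X_{k-1}X_{k+1}^\tp ,
\end{equation}
where $\mu_k$ is a homogeneous rational function of degree
$nd_k-d_{k-1}-d_{k+1}$. We determine its divisor.

Let $\cF$ be an irreducible hypersurface other than $\Pi$ and $\cD$. At its
generic point, $\lambda$ is finite and the vectors $X_j$ are non-zero. So $\mu_k$
has no pole along $\cF$. It has no zero either, provided that $M_\lambda(X_k)$
has corank one at the generic point of $\cF$. We check this in two cases.

If $\lambda$ is constant on $\cF$, then $\cF$ is a member of the pencil. By
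Corollary \ref{cor orbit}, $\Phi^k$ maps it birationally onto itself. The corank
is one wherever $D\ne0$, so it is one at the image of the generic point.

If $\lambda$ is not constant on $\cF$, then $\cF$ cuts out a divisor on a general
member $\cE_\lambda$, and this divisor lifts to $\Gamma_\lambda$. Since $g^k$ is
an isomorphism in codimension one, it maps each component of the lift onto a
divisor. By Proposition \ref{prop CY}, the corank is one at the generic point of
that divisor.

It remains to consider $\Pi$ and $\cD$. The last diagonal entry of \eqref{mu}
reads
\[
D(X_k)=\mu_k\,z(X_{k-1})\,z(X_{k+1}).
\]
By Corollary \ref{cor orbit}, $\Phi$ interchanges $\Pi$ and $\cD$ and is a local
isomorphism at their generic points. Hence the orders of $z(X_j)$ and $D(X_j)$
along $\Pi$ are $(1,0)$ for even $j$ and $(0,1)$ for odd $j$. Along $\cD$ they
are $(0,1)$ for even $j$ and $(1,0)$ for odd $j$. It follows that
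\[
\mu_k=\frac{\rm const}{z}\quad(k\text{ odd}),\qquad
\mu_k=\frac{\rm const}{D}\quad(k\text{ even}).
\]
Comparing degrees gives \eqref{rec}. The explicit formula solves this recurrence,
because $\theta+\theta^{-1}=n$.
\end{proof}

For two degrees of freedom, the degrees are $1,4,16,64,241,904,\dots$ and the
entropy is $\log(2+\sqrt3)$.

Manin involutions preserve each curve of a pencil. The next theorem shows that
the planar factorization of \cite{PSS} has no counterpart of this kind for
$n\geq4$. The Picard group argument in the first half of the proof is of a
standard type for determinantal Calabi--Yau manifolds, compare
\cite{FGGL,W,HSY}.

\begin{theorem}\label{th manin}
For generic $H$ and all but finitely many $\lambda$, the restriction of $\Phi$ to
$\cE_\lambda$ is not birationally conjugate to its inverse. In particular, $\Phi$
is not a composition of two birational involutions which preserve every member of
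the pencil.
\end{theorem}
\begin{proof}
A composition of two involutions is conjugate to its inverse, so it suffices to
prove the first claim. Adding a constant to $H$, we take $\lambda=0$ and write
$\Gamma=\Gamma_0$. We may assume that the cubic $h$ has no non-trivial projective
automorphisms, since this holds for a generic cubic form in at least four
variables \cite{MM}.

Let $\eta_0$ be the hyperplane class of the first factor, and put
$\eta_k=(g^k)^*\eta_0$. Then $\eta_1$ is the hyperplane class of the second
factor. By the Lefschetz theorem, $\eta_0,\eta_1$ is a basis of $\Pic\Gamma$.
Where the corank is one, $\adj M_0(X)$ is a nowhere vanishing section of the
line bundle of class $n\eta_0-\eta_{-1}-\eta_1$. Hence
$\eta_{k-1}+\eta_{k+1}=n\eta_k$, and every pair $\eta_k,\eta_{k+1}$ is a basis.

Write $\eta_k=\theta^kv_++\theta^{-k}v_-$. The eigenvectors $v_\pm$ of $g^*$ are
limits of positive multiples of the $\eta_k$, so they are pseudo-effective. The
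open quadrant spanned by $v_\pm$ is the union of the cones spanned by the pairs
$\eta_k,\eta_{k+1}$. The quadratic form $Q(rv_++sv_-)=rs$ satisfies
\[
Q(r\eta_k+s\eta_{k+1})=r^2+nrs+s^2 .
\]
So the $\eta_k$ are the only lattice vectors in the quadrant with $Q=1$.

Suppose that $\sigma g\sigma^{-1}=g^{-1}$ for a birational map $\sigma$ of
$\Gamma$. Then $\sigma^*$ interchanges the two eigenlines. It preserves the
pseudo-effective cone, which contains no line, and it has determinant $\pm1$.
Therefore it preserves the quadrant and the form $Q$. It follows that
$\sigma^*\eta_0=\eta_j$ and $\sigma^*\eta_1=\eta_{j-1}$ for some $j$. Replacing
$\sigma$ by $\sigma g^{1-j}$, we may assume that $\sigma^*$ interchanges $\eta_0$
and $\eta_1$.

The Koszul complex of $\Gamma$ shows that all sections of $\eta_0$ and $\eta_1$
are linear forms. Hence $\sigma(X,Y)=(PY,P'X)$ with $P,P'\in GL(V)$. The first
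component of the relation $g\sigma g=\sigma$ gives $P'Y=PY$ on $\cE_0$. By (E) we
may take $P'=P$.

Consider the cyclic form $T'(X,Y,Z)=T(PY,PX,PZ)$. It satisfies $T'(X,Y,V)=0$ on
$\Gamma$. By Lemma \ref{lem kernel}, $T'(X,Y,Z)=T(X,Y,LZ)$ with a linear operator
$L$. Since both forms are cyclic, also $T'(X,Y,Z)=T(X,LY,Z)$. So $LY$ is
proportional to $Y$ on $\cE_0$, and $T'=sT$ for a constant $s\neq0$ by (E).

The symmetric part of this equation is $P^*h=sh$. Thus $P$ is a scalar $p$, and
$s=p^3$. The alternating part is $-p^3\Omega=s\Omega$. This is impossible because
$\Omega\ne0$.
\end{proof}

\section{Conclusions}

Theorems \ref{th direct} and \ref{th inverse} answer the question of \cite{PSS}
for non-degenerate pencils and constant symplectic structures in all dimensions
$n\ge4$. The base locus still determines whether a pencil is a Kahan pencil,
although for generic $H$ the map has positive entropy and admits no factorization
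of Manin type. Degenerate pencils are not covered by our results. They include
the pencils of homogeneous Hamiltonians, for which $Z^+$ and $Z^-$ have the same
intersection with $\Pi$. It would be interesting to extend the characterization
to them, and to find all Hamiltonians for which the entropy vanishes.

\appendix
\section{Generic Hamiltonians}

For $U_1,U_2,U_3\in\{V,W\}$, put
\[
I(U_1,U_2,U_3)=\{(X,Y)\in\bbP(U_1)\times\bbP(U_2):\ T(X,Y,U_3)=0\}.
\]
For fixed $X,Y\neq0$, multiplication by $XY$ is an injective map $V\to S^3V$. So
the equations $T(X,Y,U_3)=0$ impose $\dim U_3$ independent affine conditions on
$h$. As $h$ varies, the total space of these varieties is therefore smooth. By
generic smoothness, for generic $h$ each of them is a smooth complete
intersection of divisors of type $(1,1)$. In the cases below the dimension is
positive, so the variety is connected, and hence irreducible.

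The fibres of both projections are linear spaces. Thus a projection is birational
onto its image whenever the image has the same dimension as the source.

\begin{proof}[Proof of Proposition \ref{prop generic}]
The variety $I(W,W,W)$ has dimension $n-2$ and trivial canonical bundle. It
projects onto $\Sigma$, which has dimension at least $n-2$, so the projection is
birational. The degree of the image is the coefficient of $\xi_1\xi_2^{n-1}$ in
$(\xi_1+\xi_2)^n$, which is $n$. Hence $\delta$ is irreducible and $\Sigma$ is
not uniruled. Since $I(W,W,W)$ is invariant under the exchange of the two
factors, $\iota$ is birational. So Lemma \ref{lem classes} applies.

Let $\beta(a,b)=T(a,b,e)=3\ep h(a,b,e)+\omega(a,b)$. This form is not symmetric,
so $\beta\notin\cL$. The variety $I(W,W,V)$ has dimension $n-3$. Its two
projections are birational onto the supports of $\Delta(\beta)$ and
$\Delta(\beta^\tp)$, which are therefore irreducible. The degree of each support
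is the coefficient of $\xi_1^2\xi_2^{n-1}$ in $(\xi_1+\xi_2)^{n+1}$, which is
$N$. Hence both schemes are reduced.

They are also distinct. Otherwise $\beta^\tp-m\beta\in\cL$ for some $m$, by Lemma
\ref{lem classes}. The skew-symmetric part gives $m=-1$, and then
$h(\cdot,\cdot,e)|_{W\times W}\in\cL$. This fails for generic $h$, because
$\dim\cL=n<N$. By the first part of Lemma \ref{lem border}, $\Delta$ is supported
on $\Delta(\beta)\cup\Delta(\beta^\tp)$. It is thus a complete intersection of
degree $2N$, and so it is reduced. This proves (N1).

Finally, $I(V,W,V)$ and $I(W,V,V)$ have dimension $n-2$. By \eqref{Zpm} and
\eqref{cyclic}, they project birationally onto $Z^-$ and $Z^+$. Their canonical
bundles are $\cO(0,1)$ and $\cO(1,0)$, which have non-zero sections. So $Z^\pm$
are not uniruled, and (N2) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop CY}]
Changing $\lambda$ amounts to changing the constant term of $H$. It therefore
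suffices to treat $\lambda=0$ and generic $h$. The variety $\Gamma_0=I(V,V,V)$ is
smooth and irreducible, and its canonical bundle is trivial by adjunction.

Consider pairs $(X,U)$, where $X\in\bbP(V)$ and $U\subset V$ is a subspace with a
basis $Y,Y'$. They form an irreducible variety of dimension $3n-2$. The equations
$T(X,U,V)=0$ imply $\Omega(X,Y,Y')=0$, which leaves a set of pairs of dimension
at most $3n-3$. For each such pair, the equations prescribe the values of $h$ on
the subspace $X\cdot U\cdot V\subset S^3V$, which has dimension $2n+1$.

So for generic $h$, the pairs with $T(X,U,V)=0$ form a set of dimension at most
$n-4$. Every point $(X,Y)\in\Gamma_0$ of corank at least two has $Y\in U$ for one
of these pairs. Hence such points form a set of dimension at most $n-3$.
\end{proof}

\end{document}
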